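\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\dist}{dist}

\title{Tight Bounds for Fictitious Play in Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fictitious play (FP) approaches the set of Nash equilibria in every potential game. Panageas, Patris, Skoulakis and Cevher \cite{ppsc} showed that two players with $n$ actions each may nevertheless need $2^{\Omega(n\log n)}$ rounds to reach an approximate equilibrium. We determine the worst case. In two-player games whose potential takes values in $[0,1]$, the worst-case number of rounds to reach an $\epsilon$-Nash equilibrium is $\exp\big(\frac{1+o(1)}{2\epsilon}\big)$. This bound is already attained with $O(\log(1/\epsilon))$ actions, and that many actions are necessary. With fewer actions the worst case is $(1/\epsilon)^{2^{\Theta(n)}}$. In particular, FP can be doubly exponentially slow in the number of actions. The lower bounds hold for every tie-breaking rule, with probability $0.99$ over a uniformly random initialization. They come from a recursive construction that makes FP traverse the same subgame many times while wasting almost none of the potential.
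\end{abstract}

\section{Introduction}

In Brown's \emph{fictitious play} \cite{brown}, the players of a repeated game start from arbitrary actions, and afterwards each of them best responds to the empirical distribution of the opponent's past play. The empirical distributions approach the set of Nash equilibria (NE) in zero-sum games, by a theorem of Robinson \cite{robinson}, and in potential games, by a theorem of Monderer and Shapley \cite{ms,mspot}. Panageas et al.\ showed that in the second case convergence can be very slow.

\paragraph{Informal Theorem} \cite{ppsc} \textit{There is an $n\times n$ identical payoff game in which, from one initial profile and under any tie-breaking rule, fictitious play needs $\Omega\big(4^n((n/2-2)!)^4+\frac{1}{n\sqrt\epsilon}\big)$ rounds to reach an $\epsilon$-NE, for all small enough $\epsilon$.}

\medskip
That game has payoffs of order $n$, and the proof applies to $\epsilon=O(n^{-6})$. Once the payoffs are scaled to $[0,1]$, the bound reads $2^{\Omega(n\log n)}$ in terms of the number of actions and $\exp(\widetilde\Omega(\epsilon^{-1/7}))$ in terms of the accuracy. It is natural to ask how far these bounds are from the truth.

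\begin{center}
\textit{Q: As a function of $n$ and $\epsilon$, how long can fictitious play avoid\\ the $\epsilon$-Nash equilibria of a two-player potential game?}
\end{center}

\paragraph{Our contributions} We give matching upper and lower bounds. Once there are logarithmically many actions, they agree even in the leading constant of the exponent.

\begin{theorem}[Main result, informal version of Theorem~\ref{t:main}]
Among two-player games with $n$ actions per player and potential in $[0,1]$, the worst-case number of rounds that fictitious play needs to reach an $\epsilon$-NE is
\[
\exp\Big(\frac{1+o(1)}{2\epsilon}\Big)\quad\text{if } n\ge C_0\ln(1/\epsilon),
\qquad\qquad
(1/\epsilon)^{2^{\Theta(n)}}\quad\text{if } n_0\le n\le C_0\ln(1/\epsilon),
\]
where $C_0$ and $n_0$ are absolute constants.
\end{theorem}

\begin{remark}
Taking $\epsilon=e^{-n/C_0}$ gives an $n\times n$ game that needs $2^{2^{\Omega(n)}}$ rounds. Our lower bounds do not depend on the tie-breaking rule, and they hold for $99\%$ of the initial profiles, whereas \cite{ppsc} treats a $1/n^2$ fraction. No lower bound can hold for all initial profiles, since a maximizer of the potential is a pure NE.
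\end{remark}

\paragraph{Related Work}
Besides \cite{ppsc}, the closest work is that of Anagnostides, Panageas, Patris and Sandholm \cite{apps}. They extend the two-player bound $2^{\Omega(n\log n)}$ to follow the regularized leader. They also prove that fictitious play can need $2^{\Omega(2^P)}$ rounds to reach accuracy $2^{-P}$ in a potential game with $P$ players and two actions each. That bound is doubly exponential in the number of players and singly exponential in the size of the payoff table. Earlier, Brandt, Fischer and Harrenstein \cite{bfh} showed that the time until an equilibrium action is played can be exponential in the bit length of the game. On the positive side, the potential inequality of \cite{ms} (see also \cite{cop}) directly yields an upper bound $\exp(O(1/\epsilon))$, and Swenson and Kar \cite{sk} give asymptotic rates in continuous time for regular potential games.

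For zero-sum games, slow convergence was shown by Daskalakis and Pan \cite{dp} with adversarial tie-breaking, and by Wang \cite{wang} and Abernethy, Lazarsfeld and Wibisono \cite{alw} without ties. We use Wang's device of a setup action, which is played once, keeps the two players synchronized and removes all later ties. A recursion that keeps a single copy of the smaller game and restarts it with a few new actions appears in \cite{alw}, with a different mechanism suited to skew-symmetric matrices. Finally, we connect the parts of our construction by paths of slowly increasing payoffs surrounded by zeros, which is the mechanism of \cite{ppsc}.

\paragraph{Technical overview}
On the time scale $\ln t$, the potential grows at a rate equal to the sum of the two players' gaps. We show that these gaps differ by at most $3/\sqrt t$. Outside the $\epsilon$-equilibria the rate is therefore essentially at least $2\epsilon$, which gives the upper bound $\ln T\lesssim 1/(2\epsilon)$.

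To match it, both gaps must stay barely above $\epsilon$ most of the time, while the potential climbs through almost all of $[0,1]$. We first build a game of constant size, the \emph{ladder}, in which the gap is nearly constant. We then add $4B+1$ actions to a given game so that fictitious play traverses it $B$ times. During the $r$-th traversal the old actions are interleaved with a new action $u_r$. This action pays the same against all old actions, so it does not disturb their order, but it raises the potential to the level where the previous traversal ended. Nesting this operation gives exponentially many traversals of the ladder, and we choose the parameters so that the losses of all the nesting steps have a small sum.

\section{Preliminaries}

\subsection{Notation and Definitions}

\paragraph{Notation} We write $\Delta_n$ for the probability simplex in $\mathbb R^n$ and $e_a$ for the unit vector of action $a$.

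\paragraph{Potential Games} A two-player game has \emph{potential} $A\in\mathbb R^{n\times n}$ if each player's payoff at $(i,j)$ differs from $A_{ij}$ by a function of the opponent's action alone. Such a function affects neither best responses nor gains from deviating. It therefore suffices to study the \emph{identical payoff game} $A$, in which both players receive $A_{ij}$.

\begin{definition}[Gaps and $\epsilon$-NE]
The gaps of the two players at $(x,y)\in\Delta_n\times\Delta_n$ are
\[
\Gap_1=\max_i\,[Ay]_i-x^\top Ay,\qquad \Gap_2=\max_j\,[x^\top A]_j-x^\top Ay .
\]
We put $\Gap=\Gap_1+\Gap_2$. The profile is an $\epsilon$-NE if $\max(\Gap_1,\Gap_2)\le\epsilon$.
\end{definition}

\subsection{Fictitious Play}

\begin{definition}[Fictitious Play]
A \emph{fictitious play sequence} $(i^{(t)},j^{(t)})_{t\ge1}$ starts from any profile and satisfies, for $t\ge2$,
\[
i^{(t)}\in\argmax_i\sum_{k<t}A_{i\,j^{(k)}},\qquad j^{(t)}\in\argmax_j\sum_{k<t}A_{i^{(k)}j}.
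\]
Its empirical profile at round $t$ is $\big(\frac1t\sum_{k\le t}e_{i^{(k)}},\frac1t\sum_{k\le t}e_{j^{(k)}}\big)$. Its \emph{hitting time} is the first round at which this profile is an $\epsilon$-NE. We let $T(n,\epsilon)$ be the supremum of the hitting time over all $A\in[0,1]^{n\times n}$ and all fictitious play sequences.
\end{definition}

In our lower bounds the matrix is symmetric and the two players make the same moves, so a single sequence describes the play.

\begin{definition}[Run]
Let $G$ be a symmetric matrix indexed by a finite set $V$, and let $b\in\mathbb R^V$ be a \emph{bias}. For a sequence $a_1,a_2,\ldots$ in $V$ and $N\ge0$, put
\[
X(N)=\sum_{k\le N}e_{a_k},\quad S(N)=b+GX(N),\quad M(N)=\max_aS_a(N),\quad \Gamma(N)=\sum_aX_a(N)\big(M(N)-S_a(N)\big).
\]
The sequence is a \emph{run} of $(G,b)$ if $a_{N+1}\in\argmax_aS_a(N)$ for all $N\ge0$. We call $S_a$ the \emph{score} of $a$ and $M-S_a$ its \emph{slack}.
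\end{definition}

The ratio $\Gamma(N)/N^2$ plays the role of each player's gap.

\section{Main Result}

Section~\ref{s:construction} describes the payoff matrices and states the key Lemma~\ref{l:repeat}. Section~\ref{s:lower} deduces the lower bounds from it, Section~\ref{s:phases} proves it, and Section~\ref{s:upper} proves the upper bounds.

\begin{theorem}\label{t:main}
There are absolute constants $C_0,c_0,n_0,\epsilon_0>0$ such that the following hold for $0<\epsilon\le\epsilon_0$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If $n\ge C_0\ln(1/\epsilon)$, then
\[
\exp\Big(\frac{1-o(1)}{2\epsilon}\Big)\le T(n,\epsilon)\le O(\epsilon^{-2})\exp\Big(\frac1{2\epsilon}\Big),
\]
where the term $o(1)$ tends to $0$ with $\epsilon$ and does not depend on $n$.
\item If $n_0\le n\le C_0\ln(1/\epsilon)$, then
\[
(1/\epsilon)^{2^{c_0n}}\le T(n,\epsilon)\le(1/\epsilon)^{O(n^24^n)}.
\]
\end{enumerate}
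Both upper bounds hold for all $n$. Each lower bound is attained by a symmetric matrix such that, for at least $99\%$ of the initial profiles, all best responses are unique and the hitting time is at least the stated bound.
\end{theorem}

By the second upper bound, a hitting time of $\exp(\Omega(1/\epsilon))$ requires $n=\Omega(\log(1/\epsilon))$. The threshold in (a) is thus optimal up to the value of $C_0$.

\subsection{Construction of the Payoff Matrices}\label{s:construction}

The recursion preserves the following property. Informally, a run that is pushed to start at $s$ takes a long time to reach $f$. After a warm-up, its gap is at least $g$ until $f$ holds almost all the mass.

\begin{definition}[Track]\label{d:track}
Let $G\in[0,L]^{V\times V}$ be symmetric, and let $s,f\in V$ satisfy $W:=G_{ff}-G_{ss}>0$ and $G_{ff}=\max_aG_{af}$. Let $0<g<L$ and $\Lambda\ge1$, and put
\[
\xi=(g/L)^{1/20}.
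\]
A bias is \emph{admissible of size $\tau$} if $b_s=\tau\ge\xi L$ and $0\le b_a\le\xi\tau$ for all $a\ne s$. We call $G$ a \emph{track} with ceiling $L$, rise $W$, gap $g$ and stretch $\Lambda$ if every run from every admissible bias satisfies:
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item $M(N)\ge\tau+G_{ss}N$ for all $N$;
\item $\Gamma(N)\ge gN^2$ whenever $N\ge\xi^{-5}\tau/L$ and $X_f(N)\le(1-\xi^3)N$;
\item $X_f(N)=0$ for $N\le\Lambda\tau/L$, and from some round on only $f$ is played.
\end{enumerate}
The \emph{efficiency} of the track is $E=2g\ln\Lambda/W$.
\end{definition}

We start the recursion from one of two tracks. The first serves for part (b) and the second for part (a).

\begin{lemma}[Two Actions]\label{l:two}
For $0<\xi\le1/4$, the matrix $\left(\begin{smallmatrix}0&\xi\\ \xi&2\xi\end{smallmatrix}\right)$ on $\{s,f\}$ is a track with $L=1$, $g=\xi^{20}$ and $\Lambda=1/(2\xi)$.
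\end{lemma}

\begin{proof}
Whatever is played, $S_f-S_s=b_f-\tau+\xi N$. Hence $s$ is played for between $\tau/(2\xi)$ and $2\tau/\xi$ rounds, and $f$ ever after. This gives (T3), and (T1) is clear. If $N\ge\xi^{-5}\tau$, then $X_s\le2\xi^4N<\xi^3N$, so (T2) holds vacuously.
\end{proof}

\begin{lemma}[Ladder]\label{l:ladder}
Let $0<\eta\le1/100$. For every sufficiently small $\xi>0$ there is a track with $g/L=\xi^{20}$, with $\eta/2\le W/L\le2\eta$, and with efficiency at least $1-3\eta$.
\end{lemma}

The proof is in Appendix~\ref{a:ladder}. We now describe the recursive step.

\begin{definition}[Repetition]\label{d:repeat}
Let $G$ be a track, let $B\ge1$ be an integer, and let $0<\nu\le1/20$ and $h\ge10L$. Put $\theta=\xi^2L$ and $\ell_1=h$. For $r=1,\ldots,B$, define $\beta_r,\alpha_r$ and then $\nu_r^+,\ell_r^+$ by
\begin{align}
(1-\nu)\beta_r+\nu G_{ss}&=\ell_r=(1-\nu)\alpha_r+\nu\beta_r,\label{e:in}\\
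(1-\nu_r^+)\beta_r+\nu_r^+G_{ff}&=\ell_r^+=(1-\nu_r^+)\alpha_r+\nu_r^+\beta_r,\label{e:out}
\end{align}
and put $\ell_{r+1}=\ell_r^++8\theta$. The symmetric matrix $G'$ extends $G$ by new actions $d_0$ and $p_r,c_r,u_r,d_r$ for $1\le r\le B$. Its new entries are $G'(d_B,d_B)=\ell_{B+1}-6\theta$ and, for $1\le r\le B$,
\begin{align*}
G'(d_{r-1},d_{r-1})&=\ell_r-6\theta, & G'(c_r,u_r)=G'(c_r,s)&=\ell_r-\theta,\\
G'(d_{r-1},p_r)&=\ell_r-5\theta, & G'(u_r,u_r)&=\alpha_r,\\
G'(p_r,p_r)&=\ell_r-4\theta, & G'(u_r,a)&=\beta_r\quad\text{for all }a\in V,\\
G'(p_r,c_r)&=\ell_r-3\theta, & G'(d_r,u_r)=G'(d_r,f)&=\ell_r^++\theta=\ell_{r+1}-7\theta,\\
G'(c_r,c_r)&=\ell_r-2\theta.
\end{align*}
All entries not determined by these and by symmetry are $0$. We put $s'=d_0$ and $f'=d_B$.
\end{definition}

A run of $G'$ will follow the pattern
\[
d_0\to p_1\to c_1\to\boxed{u_1\text{ and }G}\to d_1\to p_2\to c_2\to\boxed{u_2\text{ and }G}\to\cdots\to d_B .
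\]
By \eqref{e:in}, the mixture $(1-\nu)u_r+\nu s$ earns $\ell_r$ against both $u_r$ and $s$. It therefore behaves like a single action that follows $c_r$ on a path of increasing payoffs. By \eqref{e:out}, a mixture of $u_r$ and $f$ likewise behaves like a single action that precedes $d_r$.

\begin{lemma}[Repetition]\label{l:repeat}
Fix $0<\nu\le1/20$ and $K\ge1$. Let $G$ be a track whose parameter $\xi$ is sufficiently small in terms of $\nu$ and $K$ alone. Suppose that the integer $B\ge1$ and the numbers $h,H$ satisfy
\[
h\ge10L,\quad h\ge10\nu H,\quad H\le KL,\quad h+B\omega\le(1-\nu)H,\qquad\text{where }\ \omega=\nu^2W\Big(1+\frac{2W}h\Big)+8\xi^2L .
\]
Then $G'$ is a track on $|V|+4B+1$ actions with
\[
L'=H,\qquad g'=(1-\xi)\nu^2g,\qquad\Lambda'=\Lambda^B,\qquad B\nu^2W\le W'\le B\omega,\qquad G'_{s's'}\ge h/2 .
\]
\end{lemma}

The gap and the rise of each traversal both shrink by a factor of about $\nu^2$, so the efficiency is almost preserved. Note also that $\xi'<\xi$, so the smallness hypothesis persists under iteration.

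\subsection{Lower Bounds for Fictitious Play}\label{s:lower}

We first turn a track into a game by adding setup actions, following \cite{wang}.

\begin{lemma}\label{l:game}
Let $G$ be a track with $\xi\le1/2$ and $G_{ss}\ge2\xi L$, and let $n\ge200|V|$. There is a symmetric $A\in[0,1]^{n\times n}$ such that, for at least $99\%$ of the initial profiles, all best responses are unique and no empirical profile at a round $t\le\xi\Lambda$ is a $(g/L)$-NE.
\end{lemma}

\begin{proof}
Choose an admissible bias $b$ of size $\tau=\xi L$ such that $b+GX$ has distinct coordinates for every $X\in\mathbb Z^V$. This is possible because, choosing the coordinates $b_a$ with $a\neq s$ one at a time, we must avoid only countably many values. Add $n-|V|$ setup actions, each with payoff $b_a$ against $a\in V$ and payoff $0$ against the setup actions. Dividing by $L$ gives $A$. In a fraction at least $(199/200)^2>0.99$ of the initial profiles, both players start with a setup action. Fix such a profile.

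Suppose that in rounds $2,\ldots,t$ both players have followed the first $N=t-1$ moves of the unique run of $(G,b)$. Before the division by $L$, the cumulative utility of $a\in V$ is then $S_a(N)$ for both players, and that of a setup action is $b^\top X\le\tau N$. By (T1), $M\ge\tau+2\tau N$, so the setup actions trail by at least $\tau t$. Hence the next move of the run is the unique best response of both players, and by induction they follow the run forever. Moreover,
\[
\Gap_1=\Gap_2\ge\frac{\Gamma(N)+\tau t}{Lt^2}.
\]
If $N<\xi^{-4}$, the right side is at least $\xi/t>\xi^{20}=g/L$. If $\xi^{-4}\le N\le\xi\Lambda$, then (T3) and (T2) give $\Gamma\ge gN^2$. Since $\tau t>2gt>g(2N+1)$, the right side again exceeds $g/L$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}(a)]
Fix $0<\eta\le1/100$. Start from a ladder whose parameter $\xi_0$ is sufficiently small in terms of $\eta$ and does not depend on $\epsilon$. We use Lemma~\ref{l:repeat} with only two pairs $(\nu,K)$, both determined by $\eta$, so its smallness hypothesis holds throughout.

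\emph{Step 1: nesting.} Let $k\ge0$. Apply Lemma~\ref{l:repeat} $2k$ times with $\nu=1/20$, $K=160$, $B=32000$ and $h=H/2$. Take $H=160L$ in the first $k$ applications and $H=40L$ in the last $k$. Index the parameters by the number $j$ of applications made, and put $\rho_j=W_j/L_j$. Since $B\nu^2=80$, we can write $W_{j+1}=80\kappa_jW_j$, where
\[
1\le\kappa_j\le\frac{B\omega}{80W_j}\le1+\rho_j+3200\,\frac{\xi_j^2}{\rho_j},\qquad E_{j+1}=\frac{1-\xi_j}{\kappa_j}\,E_j .
\]
In the first $k$ steps, $\rho_{j+1}=\kappa_j\rho_j/2$, and $\xi^{20}$ falls by a factor at least $64000>3^{10}$. In the last $k$ steps, $\rho_{j+1}=2\kappa_j\rho_j$, and $\xi^{20}$ falls by a factor at least $16000>2^{10}$. So at every step $\xi_j^2$ falls by a factor at least $2$, and $\xi_j^2/\rho_j$ by a factor at least $3/2$. For small $\xi_0$ this gives $\sum_j(\xi_j+3200\xi_j^2/\rho_j)\le\eta$.

As long as $\kappa_0\cdots\kappa_{j-1}\le2$, we have $\rho_j\le4\eta\,2^{-\min(j,2k-j)}$. These bounds sum to at most $12\eta$ over $j<2k$. By induction, every such product is at most $e^{13\eta}<2$. The same induction gives $B\omega\le160W_j\le7L_j$, so the hypotheses of the lemma hold at every step. With $Q=64000\cdot16000$, the resulting track satisfies
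\[
E\ge1-17\eta,\qquad\frac\eta2\le\frac WL\le4\eta,\qquad\frac12\,\xi_0^{20}Q^{-k}\le\frac gL\le\xi_0^{20}Q^{-k}.
\]

\emph{Step 2: using the whole payoff range.} Let $\nu=\eta/10$ and $K=40Q/\eta$. For small $\epsilon$, let $k\ge0$ be the largest integer with $\nu^2\xi_0^{20}Q^{-k}/\epsilon\ge40/\eta$. Then $k\le\ln(1/\epsilon)$. Apply Lemma~\ref{l:repeat} once more to the track of Step 1, with
\[
H=\frac{(1-\xi)\nu^2g}{\epsilon},\qquad h=\eta H,\qquad B=\Big\lfloor\frac{(1-2\eta)H}{\omega}\Big\rfloor .
\]
The choice of $k$ gives $10/\eta\le H/L\le K$. For small $\xi_0$ we have $\omega\le(1+2\eta)\nu^2W\le\eta H$, so $B\omega\ge(1-3\eta)H$ and all the hypotheses hold. The new track has $g'/L'=\epsilon$ and
\[
\ln\Lambda'=B\,\frac{EW}{2g}\ge\frac{(1-3\eta)(1-17\eta)}{1+2\eta}\cdot\frac{H}{2\nu^2g}\ge\frac{1-23\eta}{2\epsilon}.
\]

The size of the ladder and the last value of $B$ are bounded in terms of $\eta$. Each of the $2k$ nesting steps adds $128001$ actions. Hence there is an absolute constant $C_0$ such that the final track has at most $C_0\ln(1/\epsilon)/200$ actions once $\epsilon$ is small in terms of $\eta$. For such $\epsilon$ we also have $G'_{s's'}\ge\eta L'/2\ge2\epsilon^{1/20}L'$. For every $n\ge C_0\ln(1/\epsilon)$, Lemma~\ref{l:game} now gives a hitting time of at least
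\[
\epsilon^{1/20}\Lambda'\ge\exp\Big(\frac{1-24\eta}{2\epsilon}\Big).
\]
Since $\eta$ is arbitrary, the bound follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}(b)]
Let $k=\lfloor c_1n\rfloor$. For a small absolute constant $c_1$ and a large $n_0$, the condition $n_0\le n\le C_0\ln(1/\epsilon)$ implies $k\ge3$, $2+9k\le n/200$ and $10^{4k}\le\epsilon^{-1/2}$. Start from Lemma~\ref{l:two} with $\xi=\epsilon^{1/40}$. Apply Lemma~\ref{l:repeat} $k$ times with $\nu=1/20$, $K=20$, $B=2$, $h=10L$ and $H=20L$. Each step adds $9$ actions, squares the stretch and divides $g/L$ by at most $10^4$. The final track therefore has $g/L\ge\epsilon$, and it has $G_{ss}\ge L/4$. By Lemma~\ref{l:game}, for small $\epsilon_0$ the hitting time is at least
\[
\epsilon^{1/20}\big(\epsilon^{-1/40}/2\big)^{2^k}\ge(1/\epsilon)^{2^k/160}\ge(1/\epsilon)^{2^{c_1n/2}}.\qedhere
\]
\end{proof}

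\subsection{Phases of Play and Proof of Lemma~\ref{l:repeat}}\label{s:phases}

In this subsection, implied constants depend only on $\nu$ and $K$, and $\xi$ is small in terms of them. In particular $h,H=\Theta(L)$ and $\xi'=\Theta(\xi)$.

We first bound the entries of $G'$, dropping the index $r$. Equation \eqref{e:in} gives
\begin{equation}\label{e:ab}
\ell\le\beta\le\frac{\ell}{1-\nu},\qquad \beta-\alpha=\frac{\nu}{1-\nu}(\beta-G_{ss})\ge\nu L,\qquad\alpha\ge0 .
\end{equation}
With $D=2\beta-\alpha-G_{ss}$, we have $\nu=(\beta-\alpha)/D$ and $\nu^+=(\beta-\alpha)/(D-W)$, where $D-W\ge h/2$. Hence
\[
\nu\le\nu^+\le\nu(1+2W/h),\qquad \ell^+-\ell=(\beta-\alpha)(\nu^+-\nu)=\nu\nu^+W .
\]
It follows that $\nu^2W\le\ell_{r+1}-\ell_r\le\omega$. So all $\ell_r$ lie in $[h,(1-\nu)H]$, the entries of $G'$ lie in $[0,H]$, and $W'=\ell_{B+1}-\ell_1$ obeys the stated bounds. The largest entry in column $d_B$ is the diagonal one, and $G'_{s's'}=h-6\theta\ge h/2$. We also record that
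\begin{equation}\label{e:beta}
\beta-\ell^+=\nu^+(\beta-G_{ff})>\theta .
\end{equation}

Fix a run of $G'$ from an admissible bias of size $\tau'$, and write $N',S',M',\Gamma'$ for its quantities. All scores are nonnegative and nondecreasing. Thus $M'\ge\tau'=\Omega(\xi L)$, and $M'/\theta=\Omega(1/\xi)$ is always large. We split the run into phases of two kinds.

\begin{proposition}[Pure Phase]\label{p:pure}
Let $(a,a^+)$ be $(d_{r-1},p_r)$ or $(p_r,c_r)$. Suppose that $a$ is about to be played, that $M'=m$, and that $S'_{a^+}\le m/2$. Then $a$ is played for between $m/(2\theta)$ and $2m/\theta$ consecutive rounds and is followed by $a^+$. In each of these rounds, the slack of every action other than $a,a^+$ grows by at least $\theta$. At the end $M'=\Theta(\xi^{-2}m)$, and every action with payoff $0$ against $a$ has score at most $M'/2$.
\end{proposition}

\begin{proof}
A play of $a$ raises $S'_{a^+}-S'_a$ by $\theta$, and this difference starts in $[-m,-m/2]$. It lowers $S'_{a'}-S'_a$ by at least $\theta$ for every $a'\notin\{a,a^+\}$. It raises $M'$ by an amount between $h/2$ and $H$. The score of an action with payoff $0$ against $a$ remains at most $m$.
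\end{proof}

Suppose that $d_{r-1}$ is about to be played for the first time, and that no $p_j,c_j,u_j,d_j$ with $j\ge r$ has been played. This holds at the start with $r=1$. The score of $p_r$ still equals its bias, which is at most $M'/2$. So Proposition~\ref{p:pure} applies to $d_{r-1}$ and then to $p_r$. We reach a moment at which $c_r$ is about to be played. Let $S^0$ be the score vector and $m$ its maximum at this moment. Then $S^0_{u_r},S^0_s\le m/2$.

The \emph{mixed phase} is the maximal block of rounds, starting here, in which only $c=c_r$, $u=u_r$ and actions of $V$ are played. After $t$ of its rounds, let $n_c$ and $n_u$ count the plays of $c$ and $u$ in the phase. Let $X$ count the plays in $V$ in the phase, and let $N$ be their total, so that $t=n_c+n_u+N$. Then
\begin{equation}\label{e:scores}
\begin{aligned}
S'_c&=m+(\ell-2\theta)n_c+(\ell-\theta)(n_u+X_s),\\
S'_u&=S^0_u+(\ell-\theta)n_c+\alpha n_u+\beta N,\\
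S'_a&=S^0_a+(\ell-\theta)n_c\mathbf 1\{a=s\}+\beta n_u+[GX]_a\qquad(a\in V),\\
S'_{d_r}&=S^0_{d_r}+(\ell^++\theta)(n_u+X_f).
\end{aligned}
\end{equation}
Put $Z=\max_{a\in V}S'_a$. The next three propositions concern every moment of the mixed phase, including its end.

\begin{proposition}[Restart]\label{p:restart}
The next action is $c$ whenever $t<m/(2\theta)$, and it is not $c$ whenever $t>m/\theta$. Throughout, $M'\ge ht/2$. The plays in $V$ form an initial segment of a run of $(G,b)$ for an admissible bias $b$ of size $\tau=\Theta(\xi^{-2}m)$. For $t\le m/\theta$ we have $X_s=N$. For $t>m/\theta$ we have
\begin{equation}\label{e:embed}
S'_a=S_a(N)+\beta n_u\quad(a\in V),\qquad Z\ge(\ell-\theta)n_c+\beta n_u+G_{ss}N .
\end{equation}
\end{proposition}

\begin{proof}
While only $c$ is played, $u$ and $s$ gain $\theta$ per round on $c$, and all other actions lose at least $\theta$. So the next action is $c$ as long as $t<m/(2\theta)$.

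Let $\bar S=(1-\nu)S'_u+\nu S'_s\le M'$. A play of $c$ raises $\bar S$ by $\ell-\theta$. By \eqref{e:in}, a play of $u$ or $s$ raises it by $\ell$. Any other play in $V$ raises it by at least $(1-\nu)\beta$. The corresponding increments of $S'_c$ are $\ell-2\theta$, $\ell-\theta$ and $0$. Hence $\bar S\ge ht/2$ and $\bar S-S'_c\ge\theta t-m$, so $c$ is not a maximizer once $t>m/\theta$. The final value $n_c^*$ of $n_c$ therefore lies in $[m/(2\theta),2m/\theta]$.

Define $b_a=S^0_a+(\ell-\theta)n_c^*\mathbf 1\{a=s\}$ for $a\in V$. Then $\tau=b_s=\Theta(\xi^{-2}m)\ge\xi L$, and $0\le b_a\le m\le\xi\tau$ for $a\ne s$. So $b$ is admissible. For $m/(2\theta)\le t\le m/\theta$ and $a\in V\setminus\{s\}$,
\begin{equation}\label{e:slead}
S'_s-S'_a\ge9L\cdot\frac{m}{2\theta}-m-Lt>0 .
\end{equation}
At these times the only action of $V$ that can be played is $s$. It also maximizes $b+GX$, since $n_c^*\ge n_c$. For $t>m/\theta$ we have $n_c=n_c^*$, which gives the identity in \eqref{e:embed}. Thus every play in $V$ maximizes $b+GX$. The inequality in \eqref{e:embed} now follows from (T1) for $G$.
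\end{proof}

\begin{proposition}[Proportions]\label{p:mix}
We have $|S'_u-Z|\le m+H$. Consequently $N\le3\nu t$ and $t\le N/\nu+O(\tau/L)$.
\end{proposition}

\begin{proof}
While only $c$ has been played, both $S'_u$ and $Z$ lie in $(\ell-\theta)t+[0,m]$. By \eqref{e:slead}, later plays of $c$ leave $S'_u-Z$ unchanged. A play of $u$ requires $S'_u\ge Z$ and lowers the difference by $\beta-\alpha\in(0,H]$. A play in $V$ requires $S'_u\le Z$ and raises the difference by an amount in $[\beta-L,\beta]\subset(0,H]$. This proves the first claim. Note that $m+H=O(m/\xi)=O(\xi\tau)$.

Since $Z\le m+(\ell-\theta)n_c+\beta n_u+LN$, we get $(\beta-L)N\le(\beta-\alpha)n_u+2m+H$. By \eqref{e:ab}, $N\le2\nu t+O(m/(\xi L))$. If $t\ge m/(2\theta)$ the last term is $O(\xi t)$, and otherwise $N=0$. Hence $N\le3\nu t$.

For $t>m/\theta$, inequality \eqref{e:embed} gives $(\beta-\alpha)n_u\le(\beta-G_{ss})N+2m+H$. By \eqref{e:ab}, $n_u\le\frac{1-\nu}{\nu}N+O(\tau/L)$. Since $n_c\le2m/\theta=O(\tau/L)$, the bound on $t$ follows. For $t\le m/\theta$ it is immediate.
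\end{proof}

\begin{proposition}[Exit]\label{p:exit}
The mixed phase is finite, it ends with $X_f>0$, and it is followed by $d_r$. Whenever $N\ge\xi^{-5}\tau/L$, we have $X_f\le(1-\xi^3)N$.
\end{proposition}

\begin{proof}
The phase cannot end before $t\ge m/(2\theta)$, so assume this inequality. The action $p_r$ stays strictly behind $c$. Every action $a\notin V\cup\{p_r,c,u,d_r\}$ has payoff $0$ against $c$ and $u$. Therefore
\begin{equation}\label{e:blocked}
M'-S'_a\ge\frac{ht}2-m-HN\ge\Big(\frac h2-2\theta-3\nu H\Big)t\ge\frac{ht}{10}.
\end{equation}
So only $d_r$ can end the phase. If $X_f=0$, then \eqref{e:beta} gives $S'_{d_r}\le m+\beta n_u<S'_s$, and the phase continues.

We claim that the phase ends at once if
\begin{equation}\label{e:trigger}
N\ge\tfrac12\xi^{-5}\tau/L\qquad\text{and}\qquad X_f\ge(1-2\xi^3)N .
\end{equation}
In this case \eqref{e:scores}, Proposition~\ref{p:mix} and the identity $\max_aG_{af}=G_{ff}$ give, up to errors $O(\xi^3LN)$,
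\[
S'_u=\alpha n_u+\beta N,\qquad Z=\beta n_u+G_{ff}N,\qquad S'_u=Z,\qquad S'_{d_r}=(\ell^++\theta)(n_u+N).
\]
Average the first two relations with weights $1-\nu^+$ and $\nu^+$. By \eqref{e:out}, both $S'_u$ and $Z$ equal $\ell^+(n_u+N)+O(\xi^3LN)$. Since $\theta=\xi^2L$, both are less than $S'_{d_r}$. Also $t>m/\theta$, so $c$ is not played. This proves the claim.

If the phase were infinite, then $N\to\infty$ by Proposition~\ref{p:mix}, and \eqref{e:trigger} would eventually hold by (T3) for $G$. So the phase is finite. Finally, if $N\ge\xi^{-5}\tau/L$ and $X_f>(1-\xi^3)N$ at some moment, then \eqref{e:trigger} held one round earlier, which is impossible.
\end{proof}

By induction on $r$, the run follows the pattern displayed after Definition~\ref{d:repeat} and reaches $d_B$. Each play of $d_B$ raises all other slacks by at least $\theta$, so $d_B$ is then played forever. We regard this as a last pure phase.

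\begin{proof}[Proof of Lemma~\ref{l:repeat}]
It remains to check (T1)--(T3) for $G'$.

\emph{(T1).} Each round of a pure phase raises $M'$ by at least the diagonal entry of the action played, which is at least $G'_{s's'}$. For a mixed phase it suffices to show $M'\ge m+(\ell-2\theta)t$. If $t\le m/\theta$, this follows from the formula for $S'_c$, since $X_s=N$. If $t>m/\theta$, then \eqref{e:in}, \eqref{e:scores} and \eqref{e:embed} give
\[
M'\ge(1-\nu)S'_u+\nu Z\ge(\ell-\theta)n_c+\ell(n_u+N)\ge(\ell-\theta)t\ge m+(\ell-2\theta)t .
\]
Thus $G'_{s's'}N'\le M'-\tau'\le HN'$. In particular, $N'=\Theta(M'/L)$ from the end of the first pure phase on.

\emph{(T3).} A mixed phase ends with $X_f>0$, so $N>\Lambda\tau/L$ by (T3) for $G$. At that moment $M'\ge\beta N\ge\Lambda\tau\ge2\Lambda m$. When $d_B$ is about to be played for the first time, we therefore have $M'\ge2\Lambda^B\tau'$, and so $N'\ge\Lambda^B\tau'/H$.

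\emph{(T2).} The first two pure phases end with $N'=O(\xi^{-4}\tau'/L)<(\xi')^{-5}\tau'/H$, so nothing is required of them. For the later moments there are three cases.

\emph{Case 1: a mixed phase, with $N<\xi^{-5}\tau/L$.} By Proposition~\ref{p:mix}, $N'=O(m/L)+t=O(\xi^{-7}m/L)$. The phases of $d_{r-1}$ and $p_r$ began with $M'=\Theta(\xi^4m)$ and $M'=\Theta(\xi^2m)$, respectively. By Proposition~\ref{p:pure}, $d_{r-1}$ was played $\Omega(\xi^2m/L)$ times, and its slack is $\Omega(\xi^2m)$ when the mixed phase begins. This slack does not decrease while only $c$ is played, and by \eqref{e:blocked} it is at least $m$ once $t\ge m/(2\theta)$. Hence
\[
\Gamma'=\Omega(\xi^4m^2/L)=\Omega(\xi^{18}LN'^2)\ge g'N'^2 .
\]

\emph{Case 2: a mixed phase, with $N\ge\xi^{-5}\tau/L$.} By \eqref{e:embed}, Proposition~\ref{p:exit} and (T2) for $G$,
\[
\Gamma'\ge\sum_{a\in V}X_a(Z-S'_a)=\Gamma(N)\ge gN^2 .
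\]
By Proposition~\ref{p:mix}, $N'\le N/\nu+O(\tau/L)=(1+O(\xi^5))N/\nu$. Hence $\Gamma'\ge(1-\xi)\nu^2gN'^2=g'N'^2$.

\emph{Case 3: a later pure phase.} Suppose that it begins after $N_0$ rounds. The preceding phase ended with $\Gamma'\ge g'N_0^2$. In each round, the slack of every action played before this phase grows by at least $\theta$. So after $t$ rounds of the phase, $\Gamma'\ge g'N_0^2+\theta N_0t$. This is at least $g'(N_0+t)^2$ provided that $g'(2N_0+t)\le\theta N_0$. Since $g'\le\xi^{18}\theta$, the proviso holds whenever $t=O(\xi^{-3}N_0)$. Every pure phase but the last has length $O(\xi^{-2}N_0)$, and in the last one (T2) concerns only $t\le(\xi')^{-3}N_0$.
\end{proof}

\subsection{Matching Upper Bounds}\label{s:upper}

Fix $A\in[0,1]^{n\times n}$ and any fictitious play sequence. Let
\[
R_t=\max_i\sum_{k\le t}A_{i\,j^{(k)}},\qquad C_t=\max_j\sum_{k\le t}A_{i^{(k)}j},\qquad R_0=C_0=0 .
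\]
(In this subsection $C_t$ always denotes this maximum.) Let $\Phi_t$ be the payoff of the empirical profile at round $t$. The two gaps are then $R_t/t-\Phi_t$ and $C_t/t-\Phi_t$, and we write $\Gap^{(t)}$ for their sum. Expanding the bilinear form gives $(t+1)^2\Phi_{t+1}=t^2\Phi_t+R_t+C_t+A_{i^{(t+1)}j^{(t+1)}}$. This yields the inequality behind the theorem of Monderer and Shapley \cite{ms}:
\begin{equation}\label{e:ms}
\Phi_{t+1}-\Phi_t\ge\frac{t\Gap^{(t)}-1}{(t+1)^2}.
\end{equation}
On its own it gives the exponent $1/\epsilon$. The next lemma gains the factor $2$.

\begin{lemma}[The Gaps Agree]\label{l:balance}
For all $t\ge1$ we have $|R_t-C_t|\le3\sqrt t$. Hence the two gaps differ by at most $3/\sqrt t$.
\end{lemma}

\begin{proof}
Let $k=\lceil\sqrt t\,\rceil$. Let $\Sigma$ be the sum of $A_{i^{(p)}j^{(q)}}$ over all pairs $1\le q<p\le t$ with $p-q\le k$. Row $i^{(p)}$ attains $R_{p-1}$, so summing over $q$ first gives
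\[
\Sigma\ge\sum_{p=1}^t\big(R_{p-1}-R_{\max(p-1-k,0)}\big)=\sum_{p=t-k}^{t-1}R_p\ge kR_t-\frac{k(k+1)}2 .
\]
Column $j^{(q)}$ attains $C_{q-1}$ and the payoffs are nonnegative, so summing over $p$ first gives
\[
\Sigma\le\sum_{q=1}^t\big(C_{\min(q+k,t)}-C_{q-1}\big)\le(k+1)C_t\le kC_t+t .
\]
Thus $R_t-C_t\le t/k+(k+1)/2\le3\sqrt t$. Exchanging the players gives the other direction.
\end{proof}

For few actions we use a different fact: the gap can be small only near a bounded number of values of the potential.

\begin{lemma}\label{l:values}
There is a set $\mathcal V\subset[0,1]$ of at most $n4^n$ numbers such that $\dist(x^\top Ay,\mathcal V)\le n\Gap(x,y)$ for all $(x,y)$.
\end{lemma}

\begin{proof}
Let $P_i$ be the polytope of those $y\in\Delta_n$ to which row $i$ is a best response. It is defined by $2n-1$ inequalities, so it has at most $4^n$ vertices. Let $\mathcal V$ consist of the numbers $[Az]_i$, over all $i$ and all vertices $z$ of $P_i$.

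Given $(x,y)$, choose $i$ with $y\in P_i$, and put $v=\max_j[x^\top A]_j=x^\top Ay+\Gap_2$. By Carath\'eodory's theorem, $y$ is a convex combination of at most $n$ vertices of $P_i$. One of them, say $z$, has weight at least $1/n$. The affine functions $y'\mapsto[Ay']_i-x^\top Ay'$ and $y'\mapsto v-x^\top Ay'$ are nonnegative on $P_i$, and at $y$ they equal $\Gap_1$ and $\Gap_2$. At $z$ they therefore lie in $[0,n\Gap_1]$ and $[0,n\Gap_2]$. Subtracting gives
\[
-(n-1)\Gap_2\le[Az]_i-x^\top Ay\le n\Gap_1+\Gap_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:main}]
Suppose that no empirical profile before round $T$ is an $\epsilon$-NE. We use the inequality $t/(t+1)^2\ge1/(t+3)$.

\emph{(a)} By Lemma~\ref{l:balance}, $\Gap^{(t)}\ge2\epsilon-3/\sqrt t$ for $t<T$. So \eqref{e:ms} gives $\Phi_{t+1}-\Phi_t\ge2\epsilon/(t+3)-4t^{-3/2}$. If $T>t_0=\lceil\epsilon^{-2}\rceil$, summing over $t_0\le t<T$ yields
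\[
1\ge2\epsilon\ln\frac{T+3}{t_0+3}-12\epsilon .
\]
Hence $T\le e^6(t_0+3)\,e^{1/(2\epsilon)}$.

\emph{(b)} Let $\psi(z)=\max(\epsilon,\dist(z,\mathcal V)/n)$ and $F(z)=\int_0^z1/\psi$. By Lemma~\ref{l:values}, $\Gap^{(t)}\ge\psi(\Phi_t)$ for $t<T$. For $t_0=\lceil2/\epsilon\rceil\le t<T$, inequality \eqref{e:ms} gives $\Phi_{t+1}-\Phi_t\ge\psi(\Phi_t)/(2(t+3))$. Since $\psi$ is $1$-Lipschitz, it is at most $2\psi(\Phi_t)$ on $[\Phi_t,\Phi_t+\psi(\Phi_t)]$. Therefore $F(\Phi_{t+1})-F(\Phi_t)\ge1/(4(t+3))$. Summing, we obtain
\[
\frac14\ln\frac{T+3}{t_0+3}\le F(1)\le|\mathcal V|\int_{-1}^1\frac{n\,dz}{\max(\epsilon,|z|)}\le2n^24^n\big(1+\ln(1/\epsilon)\big).\qedhere
\]
\end{proof}

\section{Conclusion}

In two-player potential games, the worst-case time for fictitious play to reach an $\epsilon$-NE is $\exp((1+o(1))/(2\epsilon))$, and $\Theta(\log(1/\epsilon))$ actions are necessary and sufficient to attain it. We have not optimized the constants. The least admissible constant in the threshold on $n$ remains open, as does the base of the exponential $2^{\Theta(n)}$ for smaller games. Our games rely on simultaneous updates, so the lower bounds do not cover the alternating version of fictitious play.

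\appendix
\section{Proof of Lemma~\ref{l:ladder}}\label{a:ladder}

Throughout, $\xi$ is small in terms of $\eta$. Put
\[
\lambda=1+\eta,\qquad g=\frac1{\eta(1+2\eta)},\qquad L=\xi^{-20}g,\qquad\theta=\xi^2L,\qquad q=\lfloor\eta L/2\rfloor .
\]
For $0\le l<q$, let $\sigma_l=\theta$ if $l\le1/\xi$ or $l=q-1$, and let $\sigma_l=1$ otherwise. The large early steps absorb the bias, and the large last step keeps the gap up at the end. The actions are $0,\ldots,q$, with $s=0$ and $f=q$. For $i\le j$ define
\[
G_{ij}=G_{ji}=\frac L2+\sum_{l<i}\sigma_l+\sum_{l<j}\sigma_l-\lambda\sum_{i<l<j}\sigma_l .
\]
Then $W=2\sum_l\sigma_l=(\eta+O(\xi))L$, and all entries lie within $W$ of $L/2$. Directly from the definition,
\begin{equation}\label{e:diff}
G_{l+1,j}-G_{l,j}=
\begin{cases}
-\eta\sigma_l&\text{if }j<l,\\
\sigma_l&\text{if }j\in\{l,l+1\},\\
\sigma_l+\lambda\sigma_{l+1}&\text{if }j>l+1.
\end{cases}
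\end{equation}
In particular, $G_{qq}\ge G_{aq}+\theta$ for all $a<q$. Each round of a run raises $M$ by at least a diagonal entry, and $G_{00}$ is the smallest of these. This proves (T1).

\begin{proposition}\label{p:ladder}
A run from an admissible bias of size $\tau$ plays $0,1,\ldots,q$ in this order, each in one block, and the last block is infinite. If $t_i$ rounds precede the first play of $i$, then
\[
\frac{\tau}{2\theta}\le t_1\le\frac{2\tau}{\theta},\qquad\qquad|t_{i+1}-\lambda t_i|\le4\xi t_i\quad(1\le i<q).
\]
\end{proposition}

\begin{proof}
While only $0$ has been played, $S_1-S_0=b_1-\tau+\theta N$. For $j\ge2$ we have $S_j-S_1\le\xi\tau-\eta\theta N$ and $S_j-S_0\le\xi\tau-\tau+\theta N$. The first bound is negative if $\theta N\ge\tau/2$, and the second is negative otherwise. So the next new action is $1$. The bounds on $t_1$ follow, since $\tau/\theta\ge1/\xi$.

Suppose that the claim holds up to the first play of $i\ge1$. Then $t_i\ge1/(2\xi)$. We also have $\sigma_lt_i\ge\tau/2$ for $l\in\{i,i+1\}$ with $l<q$. This is clear if $i+1\le1/\xi$. Otherwise
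\[
t_i\ge(1+\eta/2)^{1/\xi-2}\,t_1\ge\theta t_1\ge\tau/2,
\]
because $\theta=g\xi^{-18}$ grows only polynomially in $1/\xi$.

Consider a moment $N>t_i$ at which only $i$ has been played since $t_i$. For $l<i$, the difference $S_{l+1}-S_l$ was nonnegative at time $t_{l+1}$, and by \eqref{e:diff} it has increased in every round since. So no action below $i$ is a maximizer. If $i=q$ we are done. Otherwise, for $j\ge i+2$ we have $S_j-S_{i+1}\le\xi\tau-\eta\sigma_{i+1}N<0$, and
\[
S_{i+1}-S_i=b_{i+1}-b_i+\sigma_i(N-\lambda t_i).
\]
Hence the next new action is $i+1$, and $|t_{i+1}-\lambda t_i|\le\xi\tau/\sigma_i+1\le4\xi t_i$.
\end{proof}

Since $t_1\ge\tau/L$, property (T3) holds with $\Lambda=(\lambda-4\xi)^{q-1}$. As $\xi\to0$ we have $2q/W\to1$, so the efficiency tends to $g\ln(1+\eta)>1-3\eta$.

It remains to prove (T2). Let $N\ge\xi^{-5}\tau/L$, so that $t_2=O(\xi^3N)$. Suppose first that $t_i\le N\le t_{i+1}$ for some $2\le i<q$. By \eqref{e:diff}, each round after $t_{l+2}$ raises $S_{l+1}-S_l$ by at least $2$. Therefore
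\[
\Gamma(N)\ge\sum_{j<i}X_j(S_i-S_j)=\sum_{l<i}t_{l+1}(S_{l+1}-S_l)\ge2\sum_{j=2}^{i}t_{j-1}(N-t_j).
\]
Proposition~\ref{p:ladder} gives $t_{j+1}-t_j\le(\eta+4\xi)(\lambda+4\xi)\,t_{j-1}$. Comparing the last sum with an integral, we get
\[
\Gamma(N)\ge\frac{2\int_{t_2}^N(N-z)\,dz}{(\eta+4\xi)(\lambda+4\xi)}=\frac{(N-t_2)^2}{(\eta+4\xi)(\lambda+4\xi)}\ge gN^2 .
\]
This applies in particular to $N=t_q$, since $t_q\ge\tau/2\ge\xi^{-5}\tau/L$.

After $t_q$, each round raises the slack of every earlier action by at least $\theta$. Hence $\Gamma(N)\ge gt_q^2+\theta t_q(N-t_q)$ for $N>t_q$. This is at least $gN^2$ if $2gN\le\theta t_q$. The condition $X_f\le(1-\xi^3)N$ says that $t_q\ge\xi^3N$, and this suffices because $g=\xi^{18}\theta$. \qed

\end{document}
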